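# Super-exponential thermal Mpemba effect for interacting bosons on a Stark ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tilted lattice drained at its upper end loses its high-energy particles first. The resulting quantum Mpemba effect was recently derived perturbatively for one particle, and found numerically for Gibbs states and for two bosons. Here we prove it for any fixed number of bosons, at any hopping, dissipation and interaction strength, and extend the super-exponential separation of timescales to thermal states. In a chain of length $L$, a Gibbs state whose temperature is comparable to the total tilt cools in a time $L^{2sL+o(L)}$. The exponent $s<1$ is explicit and strictly decreases with temperature, whereas states of fixed temperature attain the largest possible value, $s=1$. With interactions, the formula for $s$ requires a nonresonance condition, which an exponentially weak random potential already ensures. For an exactly linear tilt we prove a weaker bound, which still gives a super-exponential Mpemba effect at every attraction and repulsion.

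---

In the Mpemba effect, a system prepared farther from its steady state overtakes one prepared closer to it [1,2]. In Markovian dynamics this is usually traced to a small overlap with the slowest decay mode [3,4]. That criterion orders the relaxation curves at late times. It does not say how much time the hotter system gains, or whether the gain grows with system size.

Albert, Haque and Dutta recently obtained widely separated timescales from Stark localization and a single incoherent hop [5]. For one particle at strong tilt, and weak or strong dissipation, they derived lifetimes that grow as a squared factorial of the distance from the drain. Their results for Gibbs states and for two interacting bosons are numerical, on seven sites. Thermal crossings were also found numerically for one particle between absorbing walls [6]. Song *et al.* proved a gain exponential in $L$ for a driven (Pontus–Mpemba) protocol in an Anderson chain of free fermions, leaving interactions open [7].

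Here we show that undriven Gibbs states of interacting bosons have cooling times whose ratio is $e^{cL\ln L}$, and we compute $c$. We also show that $L\ln L$ is the largest order possible in this model. No expansion in a coupling is used.

The main difficulty is that the particles live long enough to feel their extremely weak mutual interaction. On a linear ladder, moving one particle up and another down costs no energy. The few-body spectrum is pure point, but this does not imply dynamical localization [8]. Weak curvature or disorder is the familiar remedy [9,10]. We show that an exponentially small amount suffices on all timescales, and we also treat the ladder without it.

*Model* — We use the model of Ref. [5]. Its isolated site, the sink, is labeled $*$. The other sites are labeled by their distance $x=0,\dots,R$ from the drain, with $R=L-2$. The Hamiltonian for $N$ bosons is

$$
H=J\sum_{x=0}^{R-1}(b_{x+1}^\dagger b_x+\text{h.c.})+\sum_{x=0}^{R}\Big[V_xn_x+\frac U2n_x(n_x-1)\Big]+\frac{U_*}{2}n_*(n_*-1),
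\tag{1}
$$

where $V_x=\varepsilon+\Delta(R-x)+w_x$. We allow any deviation $|w_x|\le\Delta/5$ from linearity; Ref. [5] has $w=0$. The Lindbladian $\mathcal L$ has the single jump operator $\sqrt\gamma\,b_*^\dagger b_0$. We take $\varepsilon$ large enough that the steady state, with all bosons in the sink, is the ground state, and we set its energy to zero.

Between jumps a state evolves with [11]

$$
K=H-\tfrac i2\gamma' n_0,\qquad \gamma'=(n_*+1)\gamma .
\tag{2}
$$

Our initial states commute with $n_*$. The trace distance $D(t)$ to the steady state is then the probability that $n_*<N$. The cooling time $t_\delta$ is the first time at which $D\le\delta$, for a fixed $\delta\in(0,1)$.

We keep $N$, $U$, $U_*$, $\varepsilon$ and $J,\Delta,\gamma>0$ fixed and let $R\to\infty$. The positive constants $C,c$ do not depend on $R$ and may change from line to line. A quantity is *negligible* if it is $O(e^{-aR})$ for every $a$. We set

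$$
d=R/\sqrt{\ln R},
$$

so that $e^{CR}R^{-cd}$ is negligible although $d/R\to0$.

*Hierarchy of relaxation scales for interacting bosons* — For each integer $m\in[d,R-d]$, one particle has a Wannier–Stark orbital $\psi_m$ centered at $m$ [12], with energy $e_m$. Damping at rate $\gamma'$ gives it a lifetime $\tau_m(\gamma')$, with

$$
\ln(\Delta\tau_m)=2m\ln R+O(R).
\tag{3}
$$

If $|w_x|\le\Delta R^{-3}$, then more precisely

$$
\tau_m(\gamma')=\frac{(m!)^2}{\gamma'}\Big(\frac{\Delta}{J}\Big)^{2m}\,[1+O(1/m)] .
\tag{4}
$$

The formula found in Ref. [5] for $J,\gamma\ll\Delta$ is therefore asymptotically exact at all fixed couplings. All proofs are in the End Matter.

Call $\mathbf r=(r_1<\dots<r_n)$ *spread* if its entries are at least $d$ away from each other and from both ends of the chain. Let $|\mathbf r\rangle$ have one boson in each orbital $\psi_{r_i}$ and $N-n$ bosons in the sink, and let $E_{\mathbf r}=\sum_ie_{r_i}$.

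The landscape is *nonresonant* if there is an $R$-independent $a$ such that, for each $n\le N$, the energies $E_{\mathbf r}$ of distinct spread configurations differ by more than $2\Delta e^{-aR}$. This condition involves only one-particle levels, so one landscape serves for every $U$. It is also generic. If the $w_x$ are independent and uniform in $[-W,W]$, with $e^{-R}\le W/\Delta\le c$ for a small constant $c$, it fails with probability at most $CR^{2N}e^{-R}$.

Define the *cascade* as the classical process in which $|r_k,\dots,r_N\rangle$ jumps to $|r_{k+1},\dots,r_N\rangle$ at rate $1/\tau_{r_k}(k\gamma)$.

**Result 1.** Let $\mathbf r$ be a spread configuration of $N$ bosons. The trace distance between $e^{\mathcal Lt}(|\mathbf r\rangle\langle\mathbf r|)$ and the state of the cascade is negligible, uniformly for all $t\ge0$, in each of these cases:

- (a) $U=0$ or $N=1$.
- (b) $r_{i+1}\ge3r_i+d$ for all $i$.
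- (c) The landscape is nonresonant, and $\mathbf r$ lies outside an exceptional set of at most $CdR^{N-1}$ configurations.

The bosons thus leave one at a time, in order of decreasing energy. Each has its one-particle lifetime, shortened by bosonic stimulation from the sink.

*Liouvillian spectrum and eigenmodes* — Case (c) is out of reach of time-dependent perturbation theory. For bosons a distance $\ell$ apart, the interaction acts on $|\mathbf r\rangle$ with a strength of order $R^{-\ell}$. Typically this can far exceed the decay rate $R^{-2r_1}$.

We instead construct an exact eigenvector of $K$ close to $|\mathbf r\rangle$. Closeness in norm is not enough, because the decay is set by a tiny tail at the drain. The key estimate shows that collisions change even this tail by a negligible *relative* amount. It fixes both the decay rate and the state after the jump. Since $\mathcal L$ is block triangular in $n_*$, it also gives a real Liouvillian eigenvalue equal to $-1/\tau_{r_1}(\gamma)$, up to negligible relative error.

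*Thermal initial states* — A Gibbs state $e^{-H/T}/Z$ has $D(0)=1-1/Z$, which strictly increases with $T$. We measure temperature against the total tilt, $T=\Delta R/\beta$, and define

$$
F_\beta(s)=\frac{e^{\beta s}-1}{e^\beta-1},\qquad F_0(s)=s .
$$

**Result 2.** Suppose that the landscape is nonresonant, or $U=0$, or $N=1$. For fixed $\beta\ge0$ and $0<s<1$, at time $t=R^{2sR}/\Delta$,

$$
D(t)=1-F_\beta(s)^N+O\big(1/\sqrt{\ln R}\big),
\tag{5}
$$

$$
\frac{\langle H\rangle_t}{N\Delta R}=\int_s^1(1-y)F_\beta'(y)\,dy+O\big(1/\sqrt{\ln R}\big).
\tag{6}
$$

Since $D$ is monotonic in time, Eq. (5) gives $\Delta t_\delta=R^{2R[s_\delta(\beta)+o(1)]}$, with

$$
s_\delta(\beta)=\frac1\beta\ln\!\big[1+(e^\beta-1)(1-\delta)^{1/N}\big].
\tag{7}
$$

The logarithm is strictly convex in $\beta$ and vanishes at $\beta=0$. Hence $s_\delta$ increases strictly, from $(1-\delta)^{1/N}$ at infinite temperature to $1$ as $\beta\to\infty$. For any two temperatures with $\beta_h<\beta_c$, and any threshold $\delta$,

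$$
\frac{t_\delta(\text{cold})}{t_\delta(\text{hot})}=\exp\!\Big\{2\big[s_\delta(\beta_c)-s_\delta(\beta_h)+o(1)\big]L\ln L\Big\}.
\tag{8}
$$

Every hotter state on this scale therefore overtakes every colder one, by a super-exponential factor. The exponent does not depend on $J$, $\gamma$ or $U$.

The energy shows the same reversal. The hot state starts higher by an amount of order $\Delta R$. Because $F'_{\beta_h}-F'_{\beta_c}$ changes sign only once, the two limiting curves in Eq. (6) cross exactly once in $0<s<1$.

*Slowest relaxation and the linear ladder* — The next statements need no nonresonance condition, so they apply to the model of Ref. [5] without modification.

**Result 3.** For every landscape and every $U$:

- (i) From any initial state, the mean time until all bosons are in the sink is at most $(CR)^{2R}/\Delta$.
- (ii) A Gibbs state of fixed temperature $T\ge\Delta$ has $D(0)\ge1-C(\Delta/T)^N$ for large $R$. It keeps $D(t)=D(0)-o(1)$ for all $t\le(R/C)^{2R}/\Delta$.
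- (iii) At $T=\infty$ and $t=R^{2sR}/\Delta$, with $0<s<1$,

$$
D(t)\le1-3^{-N(N-1)/2}s^N+o(1).
\tag{9}
$$

By (i) and (ii), a fixed-temperature state that starts with $D$ a fixed amount above $\delta$ has

$$
\ln(\Delta t_\delta)=2R\ln R+O(R).
\tag{10}
$$

It is as slow as any state can be, up to a factor $e^{O(L)}$. By (iii), the infinite-temperature state beats it by a factor $e^{cL\ln L}$ whenever $\delta>1-3^{-N(N-1)/2}$. For two bosons this covers every $\delta>2/3$.

In particular, long chains show the effect at every repulsion. Reference [5] found no effect at strong repulsion for $L=7$, judged by the overlap with the slowest mode. There is no conflict, since we fix $U$ and let the total tilt grow.

*Classical analog* — Consider $N$ classical particles whose nearest-neighbor rates, including the hop into the sink, are bounded above and below independently of $L$. This includes activated hopping up the same slope at a fixed bath temperature. From any configuration, some sequence of at most $NL$ moves empties the chain, and it is followed with probability at least $e^{-CL}$. The mean cooling time is therefore at most $e^{CL}$. No such process reaches the scale in Eq. (10).

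*Summary and outlook* — We have determined, to leading order in the exponent, how the cooling time of a drained Stark ladder depends on the initial temperature. The result holds for any fixed number of interacting bosons and any couplings. Its basis is a reduction of the dynamics to a classical cascade, valid for all times.

Two questions remain open. For $w=0$, $U\ne0$ and $N\ge2$, we have proved Result 3 but not the full law (5). Our estimates also require fixed $N$ and do not reach finite density. Finally, the error bound in Eq. (5) decays slowly, so it is an asymptotic statement and not a quantitative prediction for short chains.

## References

[1] G. Teza, J. Bechhoefer, A. Lasanta, O. Raz, and M. Vucelja, Phys. Rep. **1164**, 1 (2026).

[2] F. Ares, P. Calabrese, and S. Murciano, Nat. Rev. Phys. **7**, 451 (2025).

[3] Z. Lu and O. Raz, Proc. Natl. Acad. Sci. **114**, 5083 (2017).

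[4] F. Carollo, A. Lasanta, and I. Lesanovsky, Phys. Rev. Lett. **127**, 060401 (2021).

[5] N. Albert, M. Haque, and S. Dutta, arXiv:2609.24993.

[6] H. Hayakawa and S. Takada, arXiv:2607.03845.

[7] Y. Song, J. Chen, X. Yang, M. Xu, X.-P. Jiang, and L. Pan, arXiv:2612.36939.

[8] W. De Roeck, A. Hannani, A. Lerose, and N. Vandenbosch, arXiv:2602.23352.

[9] M. Schulz, C. A. Hooley, R. Moessner, and F. Pollmann, Phys. Rev. Lett. **122**, 040606 (2019).

[10] E. van Nieuwenburg, Y. Baum, and G. Refael, Proc. Natl. Acad. Sci. **116**, 9269 (2019).

[11] H.-P. Breuer and F. Petruccione, *The Theory of Open Quantum Systems* (Oxford University Press, 2007).

[12] G. H. Wannier, Rev. Mod. Phys. **34**, 645 (1962).

[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[14] C. Shang, D. Kim, and T. Kuwahara, arXiv:2612.05813.

[15] F. Wegner, Z. Phys. B **44**, 9 (1981).

[16] G. M. Graf, Commun. Math. Phys. **132**, 73 (1990).

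## End Matter

We set $\Delta=1$ and write $\approx$ for equality up to a negligible error. Negligible quantities stay negligible under square roots and under multiplication by $e^{CR}$.

In the sector with $n$ bosons on the chain we use coordinates $x_1,\dots,x_n$ and drop an additive constant. Then

$$
K=\sum_i\big(h_i-\tfrac i2\gamma'\delta_{x_i,0}\big)+I,\qquad I=U\sum_{i<j}\delta_{x_i,x_j},
$$

where $h$ consists of the hopping and the potential $-x+w_x$. This defines $K$ on all wavefunctions, and bosonic states form an invariant subspace. The energies $e_m$, $E_{\mathbf r}$ and the eigenvalues of $K$ refer to this shifted operator.

*Stark weights* — We use the conjugation method of Ref. [13]. Related bounds that tie the dipole moment to the energy appear in Refs. [8,14].

For $A\subseteq\{1,\dots,n\}$, let $P_A=\sum_{i\in A}x_i$, and let $K_A$ collect the terms of $K$ that involve only particles in $A$. Then $K_A=-P_A+B_A$, where $B_A$ is bounded and changes $P_A$ by at most one. The operator $G(\theta)=e^{\theta P_A}e^{\theta K_A}$ obeys

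$$
G'=(e^{\theta P_A}B_Ae^{-\theta P_A})\,G ,
$$

and the bracket has norm at most $Ce^{|\theta|}$. Grönwall's inequality, applied to $G$ and to $G^{-1}$, gives $\|G^{\pm1}\|\le e^{CR}$ for $|\theta|\le\ln R$. This also holds for $\gamma'=0$.

There are two consequences. First, let $v$ be a unit eigenvector of $K$ with eigenvalue $z$, and let $P=\sum_ix_i$. Since $e^{\theta P}v=e^{-\theta z}G(\theta)v$,

$$
\|R^{\pm(P+\operatorname{Re}z)}v\|\le e^{CR}.
\tag{11}
$$

Second, $S_A(t)=e^{-i(K_A+K_{A^c})t}$ is a contraction that commutes with $K_A$. Taking $\theta=-\ln R$ gives

$$
\|R^{-P_A}S_A(t)R^{P_A}\|=\|GS_A(t)G^{-1}\|\le e^{CR}\qquad(t\ge0).
\tag{12}
$$

*An isolated level under damping* — Let $K=H-iB$ with $0\le B\le C$. Suppose that $H$ has exactly one eigenvalue, counted with multiplicity, within $\eta$ of $E$, where $e^{-CR}\le\eta\le1$. Suppose also that $(K-E)\Phi\approx0$ for a unit vector $\Phi$. We claim that $K$ has a simple eigenvalue $z$ whose spectral projector $\Pi$ satisfies

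$$
z\approx E,\qquad \Pi\approx|\Phi\rangle\langle\Phi|,\qquad\|(K-z)^{-1}(1-\Pi)\|\le e^{CR}.
\tag{13}
$$

Let $Q$ be an orthogonal projector commuting with $H$, let $v=Qv$ be a unit vector, and put $\sigma=\|Q(K-E)v\|$. Taking the imaginary part of $\langle v,(K-E)v\rangle$ gives $\langle v,Bv\rangle\le\sigma$. Hence

$$
\|Bv\|\le\sqrt{C\sigma},\qquad\|(H-E)v\|\le\sigma+\sqrt{C\sigma}.
$$

For $Q=1$ and $v=\Phi$, this shows that $\Phi\approx\Psi_0$, where $\Psi_0$ is the eigenvector of $H$ in the window. It also shows that $(H-E)\Psi_0\approx0$ and $B\Psi_0\approx0$. For $Q=1-|\Psi_0\rangle\langle\Psi_0|$ we have $\|(H-E)v\|\ge\eta$, so $\sigma\ge c\eta^2$.

Thus $K\approx K'=E(1-Q)+QKQ$. On the circle $|\zeta-E|=\rho=c\eta^2/2$, the resolvent of $K'$ has norm at most $1/\rho$. Inside it, $K'$ has only the simple eigenvalue $E$. By a Neumann series, the resolvents of $K$ and $K'$ differ negligibly on this circle. Integrating the resolvent around it with weights $1$, $\zeta-E$ and $1/(\zeta-z)$ proves Eq. (13).

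*One-particle orbitals* — The infinite linear ladder has simple eigenvalues $-m$ with eigenvectors $u_m(x)=\mathcal J_{x-m}(2J)$ [12]. The Bessel functions obey $|\mathcal J_l(2J)|\le J^{|l|}/|l|!$.

Take $w=0$ first. If $m$ is at least $d/2$ from both ends, the restriction of $u_m$ solves the finite problem with negligible error. Conversely, by Eq. (11), an eigenvector of $h$ with eigenvalue in $[-R+d/2,-d/2]$ is negligible at both ends. It therefore solves the infinite problem with negligible error, and is negligibly close to some $\pm u_m$. By orthogonality, there is exactly one level near each such $-m$, and there are no others in this range.

Switching on $w$ moves each ordered eigenvalue by at most $1/5$. For $m\in[d,R-d]$ we obtain a level with $|e_m+m|\le1/4$, at least $1/2$ away from all other levels. Its eigenvector satisfies $\|\psi_m-u_m\|\le C\max|w_x|$ up to a negligible term.

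By Eq. (11), $\psi_m(0)\approx0$. Equation (13) then gives a damped unit eigenvector $\phi_m\approx\psi_m$ with eigenvalue $z_m\approx e_m$. Its decay rate is

$$
1/\tau_m=-2\operatorname{Im}z_m=\gamma'|\phi_m(0)|^2 .
$$

Moreover,

$$
|\phi_m(x)|\le e^{CR}R^{-|x-m|},\qquad|\phi_m(0)|\ge e^{-CR}R^{-m}.
\tag{14}
$$

The upper bound is Eq. (11). For the lower bound, iterate the eigenvalue equation from $x=0$ to get $|\phi_m(x)|\le(CR)^x|\phi_m(0)|$. The largest component is at least $(R+1)^{-1/2}$, and by the upper bound it lies at some $x\le m+CR/\ln R$. This proves Eq. (14), and hence Eq. (3).

For Eq. (4), let $q_x=\phi_m(x)/\phi_m(x+1)$ and $\tilde q_x=u_m(x)/u_m(x+1)$. These obey

$$
J/q_x=z_m+x-w_x+\tfrac i2\gamma'\delta_{x,0}-Jq_{x-1},\qquad J/\tilde q_x=x-m-J\tilde q_{x-1},
$$

with $q_{-1}=0$ and $\tilde q_{-1}=O(1/m)$. Fix a large constant $m_0$. For $0\le x\le m-m_0$, induction gives $|q_x|,|\tilde q_x|\le2J/(m-x)\le1/2$.

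The differences $\sigma_x=1/\tilde q_x-1/q_x$ satisfy $\sigma_0=O(1)$ and $|\sigma_x|\le|\sigma_{x-1}|/4+CR^{-3}$. Therefore $\sum_x|q_x\sigma_x|=O(1/m)$. Since $q_x/\tilde q_x=1+q_x\sigma_x$, the product of these ratios is $1+O(1/m)$. At $x=m-m_0+1$, $u_m$ is a nonzero constant and $\phi_m=u_m+O(R^{-3})$. Hence

$$
|\phi_m(0)|=|\mathcal J_m(2J)|\,[1+O(1/m)]=\frac{J^m}{m!}\,[1+O(1/m)] .
$$

*Nonresonance is generic* — This is a Wegner-type argument [15]. Let $l$ be the smallest integer at which $\mathcal J_l^2$ is maximal. Then $\mathcal J_l^2-\mathcal J_{l-k}^2\ge c$ for all $k\ge1$.

Take distinct spread configurations $\mathbf r$ and $\tilde{\mathbf r}$. Let $i$ be the first index at which they differ, say $r_i<\tilde r_i$, and put $x=r_i+l$. For small $W$ and large $R$, throughout the cube $|w_y|\le W$,

$$
\frac{\partial(E_{\mathbf r}-E_{\tilde{\mathbf r}})}{\partial w_x}=\sum_{j\ge i}\big[\psi_{r_j}(x)^2-\psi_{\tilde r_j}(x)^2\big]\ge c-CW-o(1)\ge c/2 .
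$$

Conditioning on the other $w_y$ shows that $|E_{\mathbf r}-E_{\tilde{\mathbf r}}|\le2e^{-2R}$ has probability at most $Ce^{-2R}/W$. Summing over the $O(R^{2N})$ pairs gives the stated bound, with $a=2$.

*Collisions* — We compare groups of particles of different sizes, in the spirit of the geometric method of $N$-body scattering [16]. Define

$$
M_k(\chi)=\max_{|A|=k}\|R^{-P_A}\chi\| .
$$

Then $M_0(\chi)=\|\chi\|$, and $\|b_0\chi\|\le\sqrt n\,M_1(\chi)$ for bosonic $\chi$. We claim that if $M_k(\chi)\le\alpha\mu^k$ for all $0\le k\le n$, then

$$
M_1(e^{-iKt}\chi)\le\Lambda^n\alpha\mu,\qquad\Lambda=e^{CR}(1+t).
\tag{15}
$$

The difference $K-K_A-K_{A^c}$ is a sum of terms $U\delta_{x_i,x_j}$ with $i\in A$ and $j\notin A$. Where $x_i=x_j$, we have $2P_A=P_{A\cup\{j\}}+P_{A\setminus\{i\}}$. For $|A|=k$, the Cauchy–Schwarz inequality therefore gives

$$
\|R^{-P_A}\delta_{x_i,x_j}v\|\le\sqrt{M_{k-1}(v)M_{k+1}(v)} .
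$$

Let $\bar M_k=\sup_{0\le t'\le t}M_k(e^{-iKt'}\chi)$. Duhamel's formula around $S_A$, together with Eq. (12), yields

$$
\bar M_k\le\Lambda\max\Big\{\alpha\mu^k,\sqrt{\bar M_{k-1}\bar M_{k+1}}\Big\}\qquad(0<k<n).
$$

At the ends, $\bar M_0\le\alpha$ and $\bar M_n\le\Lambda\alpha\mu^n$. Now put

$$
f_k=\ln\frac{\bar M_k}{\alpha\mu^k}-[1+k(n-k)]\ln\Lambda .
$$

Then $f_0,f_n\le0$, and $f_k\le(f_{k-1}+f_{k+1})/2$ wherever $f_k>0$. A positive maximum of $f$ would propagate to its neighbors and then to the ends, which is impossible. Hence $f_1\le0$, which is Eq. (15).

*Many-body eigenmodes* — Let $\mathbf r$ be spread, with smallest spacing $\ell\ge d$, and let $\mathbf r'=(r_2,\dots,r_n)$. Let $\Phi\approx|\mathbf r\rangle$ be the normalized bosonic product of the damped orbitals $\phi_{r_i}$, and let $z^0=\sum_iz_{r_i}$. Then $(K-z^0)\Phi=I\Phi$. By Eq. (14), $\phi_{r_i}(0)/\phi_{r_1}(0)\approx0$ for $i>1$, so

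$$
\frac{b_0\Phi}{\phi_{r_1}(0)}\approx|\mathbf r'\rangle,\qquad-2\tau_{r_1}\operatorname{Im}z^0\approx1 .
\tag{16}
$$

To bound $I\Phi$, consider a point at which two coordinates coincide. The shifted coordinates $\tilde x_i=\max(x_i,r_1)$ also have a coincidence. For every permutation $\pi$,

$$
\sum_i|x_i-r_{\pi(i)}|=\sum_i(\tilde x_i-x_i)+\sum_i|\tilde x_i-r_{\pi(i)}|\ge\sum_i(\tilde x_i-x_i)+\ell .
$$

Adding $P_A$ makes this at least $|A|r_1+\ell$. Equation (14) then gives

$$
M_k(I\Phi)\le e^{CR}R^{-\ell-kr_1}\qquad(0\le k\le n).
\tag{17}
$$

In particular, $(H-E_{\mathbf r})|\mathbf r\rangle\approx0$.

Now assume nonresonance. The windows of half-width $e^{-aR}$ around the energies $E_{\mathbf r}$ are disjoint, and each contains an eigenvalue of $H$. The dimension of the $n$-boson sector exceeds the number of spread configurations by at most $CdR^{n-1}$. So at most this many windows contain more than one eigenvalue.

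Call an $N$-boson configuration exceptional if this happens for any of its tails $(r_k,\dots,r_N)$. There are at most $CdR^{N-1}$ such configurations. For all others, Eq. (13) applies in every sector visited by the cascade. It gives an exact eigenvector $\Psi=\Pi\Phi\approx\Phi$ with eigenvalue $z\approx z^0$.

To control the tail of $\Psi$, we build $\Pi$ from the dynamics. Let

$$
\mathcal A=\frac1{t_0}\int_0^{t_0}e^{-i(K-z)t}\,dt .
$$

Then $\mathcal A\Pi=\Pi$, and

$$
\mathcal A(1-\Pi)=\frac{1-e^{-i(K-z)t_0}}{it_0}\,(K-z)^{-1}(1-\Pi).
$$

By Eq. (13), this has norm at most $1/2$ for a suitable $t_0=e^{CR}$. With $p=R^2$ we obtain $\|\mathcal A^p-\Pi\|\le2^{-R^2}$.

The operator $\mathcal A^p$ is an average of $e^{-i(K-z)t}$ over times $t\le pt_0\le e^{CR}$. For these times $|e^{izt}|\approx1$ and $e^{i(z-z^0)t}\approx1$. Insert Duhamel's formula,

$$
e^{-iKt}\Phi=e^{-iz^0t}\Phi-i\int_0^te^{-iz^0t'}e^{-iK(t-t')}I\Phi\,dt' ,
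\tag{18}
$$

and apply Eqs. (15) and (17) to the integrand. This gives

$$
\Psi=\kappa\Phi+\xi,\qquad\kappa\approx1,\qquad\|b_0\xi\|\le e^{CR}R^{-r_1-d}.
$$

By the lower bound in Eq. (14), $b_0\xi/\phi_{r_1}(0)\approx0$. Also $-2\operatorname{Im}z=\gamma'\|b_0\Psi\|^2/\|\Psi\|^2$. Hence Eq. (16) holds with $(\Phi,z^0)$ replaced by the exact pair $(\Psi,z)$.

*Unraveling and waiting times* — For a pure initial state $v$, let $v_t=e^{-iKt}v$. Then

$$
e^{\mathcal Lt}(|v\rangle\langle v|)=|v_t\rangle\langle v_t|+\int_0^t e^{\mathcal L(t-t')}\big(\gamma'b_0|v_{t'}\rangle\langle v_{t'}|b_0^\dagger\big)\,dt' ,
\tag{19}
$$

where the removed boson is understood to be in the sink. Since $\frac{d}{dt}\|v_t\|^2=-\gamma'\|b_0v_t\|^2$,

$$
\int_0^\infty\gamma'\|b_0v_t\|^2dt\le\|v\|^2 .
\tag{20}
$$

In case (a) of Result 1, take the exact eigenvector $v=\Phi$. In case (c), take $v=\Psi/\|\Psi\|$. By Eq. (16), the first term of Eq. (19) is negligibly close to $e^{-t/\tau_{r_1}}|\mathbf r\rangle\langle\mathbf r|$, uniformly in $t$. The bracket is negligibly close to $\tau_{r_1}^{-1}e^{-t'/\tau_{r_1}}|\mathbf r'\rangle\langle\mathbf r'|$, in trace norm integrated over all $t'\ge0$.

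In case (b), take $v=\Phi$. Here $\ell\ge2r_1+d$, so Eqs. (14) and (17) give

$$
\|I\Phi\|\int_0^\infty|e^{-iz^0t'}|\,dt'=\frac{\|I\Phi\|}{|\operatorname{Im}z^0|}\le e^{CR}R^{-d}\approx0 .
$$

This quantity bounds the integral in Eq. (18) uniformly in $t$. By Minkowski's inequality and Eq. (20), it also bounds the $L^2(dt)$ norm of $\sqrt{\gamma'}\,b_0$ applied to that integral. The same two approximations to Eq. (19) follow.

In all three cases $v\approx|\mathbf r\rangle$, and the hypothesis passes from $\mathbf r$ to $\mathbf r'$. Since $e^{\mathcal Lt}$ contracts the trace norm, induction on $n$ proves Result 1.

*Gibbs states* — For $T=R/\beta$, the operator $H/T$ is bounded, and the interaction terms contribute only $O(1/R)$ to it. The Gibbs state is therefore within $O(1/R)$, in trace norm, of the noninteracting one.

The latter is diagonal in the orbital occupations, with probabilities at most $CR^{-N}$. Configurations that are not spread, that occupy the sink, or that are exceptional carry total weight $O(d/R)$. The others have weights proportional to $\prod_ie^{\beta r_i/R}\,[1+O(1/R)]$. Up to errors $O(d/R)$, the numbers $r_i/R$ are thus $N$ independent samples from the distribution function $F_\beta$, arranged in order.

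Consider the cascade at time $t=R^{2sR}$. By Eq. (3), up to a negligible probability, all bosons with $r_i\le sR-d$ have left and all those with $r_i\ge sR+d$ remain. The probability that some $r_i$ lies in between is $O(d/R)$. The chain is empty with probability $F_\beta(s)^N+O(d/R)$, which proves Eq. (5). Each remaining boson carries energy $R-r_i+O(1)$, and $\|H\|\le CR$, which proves Eq. (6).

For Result 3(iii), we keep only the configurations of case (b) with $r_N\le sR-d$. At $T=\infty$ their weight tends to

$$
N!\,\mathrm{vol}\{y_1>0,\ y_{i+1}>3y_i,\ y_N<s\}=3^{-N(N-1)/2}s^N ,
$$

as the substitution $y_i\to3^{N-i}y_i$ shows. All of them have emptied the chain by time $R^{2sR}$, up to a negligible probability. This proves Eq. (9).

*Slowest relaxation* — One-particle estimates of a similar kind are used in Ref. [7].

For Result 3(i), let $E$ be real with $|E|\le CR$, and let $v=(K-E)u$. In second quantization,

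$$
[b_x,K]=\big(-x+w_x+Un_x-\tfrac i2\gamma'\delta_{x,0}\big)b_x+J(b_{x-1}+b_{x+1}),
$$

with $b_{-1}=0$. Hence

$$
J\|b_{x+1}u\|\le CR\|b_xu\|+J\|b_{x-1}u\|+\sqrt n\,\|v\| .
$$

Iterating from $x=0$ and using $\sum_x\|b_xu\|^2=n\|u\|^2$ gives

$$
\|u\|^2\le(CR)^{2R}\big(\|b_0u\|^2+\|v\|^2\big).
\tag{21}
$$

An eigenvector with a real eigenvalue would have $b_0u=0$, so Eq. (21) excludes it. Thus all modes decay.

Now fix a unit vector $v$ and let $u(E)=(K-E)^{-1}v$. By Plancherel's theorem, the mean waiting time for the next jump is

$$
\int_0^\infty\|v_t\|^2dt=\frac1{2\pi}\int\|u(E)\|^2dE .
$$

Plancherel's theorem and Eq. (20) also give $\int\|b_0u\|^2dE\le2\pi/\gamma'$. Use Eq. (21) for $|E|\le2\|K\|$, and $\|u\|\le2/|E|$ otherwise. Each of the at most $N$ waiting times then has mean at most $(CR)^{2R}$, which proves (i).

For (ii), note that the Hamiltonian (1) differs by a bounded operator from $\sum_x(R-x)n_x$. For large $R$, this gives $Z\ge e^{-C/T}T^N/N!$, and hence the bound on $D(0)$. It also bounds $\operatorname{tr}e^{-H/2T}$ uniformly in $R$. Eigenstates with excitation energy $\mathcal E>R/\ln R$ therefore have total Gibbs weight $o(1)$.

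Let $v$ be any other eigenstate with $n\ge1$. Its shifted eigenvalue is $z=\mathcal E-nR+O(1)$. A configuration with a boson at the drain has $P\le(n-1)R$. Equation (11) with $\gamma'=0$ thus gives

$$
\|b_0v\|\le e^{CR}R^{\mathcal E-R}\le e^{CR}R^{-R}.
$$

The vector $g=e^{-i(K-z)t}v-v$ obeys

$$
\frac{d}{dt}\|g\|^2=-\gamma'\|b_0g\|^2-\gamma'\operatorname{Re}\langle b_0g,b_0v\rangle\le\frac{\gamma'}4\|b_0v\|^2 .
$$

The probability of a jump before time $t$ is therefore

$$
1-\|v+g\|^2\le2\|g\|\le\sqrt{\gamma't}\;e^{CR}R^{-R}.
$$

This is $o(1)$ for $t\le(R/C)^{2R}$ with $C$ large enough, which proves (ii).
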